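\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\pt}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sm}{\sqrt{\mu_\uu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lbr}{[\hskip-1pt[}
\newcommand{\rbr}{]\hskip-1pt]}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Null}{\operatorname{Null}}

\title[Kinetic gas flow past an obstacle: a short proof]
{A Short Proof of the Hydrodynamic Limit\\ for a Kinetic Gas Flow Past an Obstacle}
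\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Esposito, Guo and Marra constructed the steady Boltzmann flow past an obstacle
in $\R^3$ and estimated its distance from the Navier-Stokes flow for small
Knudsen numbers. We give a short proof of their theorem, with the same norms,
rates and uniqueness class. The solution of the linear problem is shown to be
an $\dot H^1$ function up to an error of order $\e$ in $L^2$. This settles the
$L^3$ estimate except for the frequencies $|k|\le\e$, where an elementary
resolvent bound suffices. Positivity is checked a posteriori, with no change
in the equation. The $L^\infty$ estimate and the solvability of the linear
problem are proved as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a viscous fluid streaming past an obstacle $\Om\subset\R^3$, a bounded
open set with $C^2$ boundary. The fluid fills the exterior domain
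$\Om^c=\R^3\setminus\overline\Om$, which as usual is taken to be connected. If
the velocity is $\uu\neq0$ at infinity and zero on the obstacle, the steady
velocity field $\uu+u$ is determined by
\begin{equation}\label{NS}
(\uu+u)\cdot\nabla u+\nabla p=\mathfrak v\Delta u,\quad \nabla\cdot u=0,\quad
u=-\uu\ \text{ on }\pt\Om,\quad (u,p)\to0\ \text{ as }|x|\to\infty .
\end{equation}
For small $|\uu|$ there is exactly one solution with $\nabla u\in L^2$. It decays
too slowly to be square integrable; see \cite[Ch.~X]{Gal}.

The kinetic version of this problem was solved at fixed Knudsen number $\e$ by
Ukai and Asano \cite{UA}; see also Maslova \cite{Masl}. The steady limit
$\e\to0$ was obtained in bounded domains by Esposito, Guo, Kim and Marra
\cite{EGKM2}, and for the flow past an obstacle by Esposito, Guo and Marra
\cite{EGM}. Time dependent exterior problems are treated in \cite{Jung,GJ}.
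Dong, Ni and Zhang \cite{DNZ} have recently carried the macroscopic estimates
of \cite{EGM} over to Lorentz spaces. This lets them treat a gas which is at
rest at infinity and is driven by the wall, a case not covered here.

The purpose of this paper is to give a much shorter proof of the main theorem
of \cite{EGM}. We first recall the problem.

\medskip
The distribution function $F(x,v)$ has to satisfy
\begin{equation}\label{prob}
\begin{cases}
v\cdot\nabla F=\e^{-1}Q(F,F)&\text{in }\Om^c\times\R^3,\\[2pt]
F=\sqrt{2\pi}\,\mu\int_{\{v\cdot n>0\}}F\,v\cdot n\dd v&\text{on }\g_-,\\[2pt]
F\to\mu_\uu&\text{as }|x|\to\infty .
\end{cases}
\end{equation}
Here $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $v_\uu=v-\e\uu$ and $\mu_\uu(v)=\mu(v_\uu)$.
The unit normal $n$ points into $\Om$, $\g=\pt\Om\times\R^3$, and
$\g_\pm=\{(x,v)\in\g:\pm v\cdot n(x)>0\}$. The collision operator is
\[
Q(F,G)=Q^+(F,G)-Q^-(F,G)=\int_{\R^3\times\mathbb S^2}
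B\,\big[F(v')G(v_*')-F(v)G(v_*)\big]\dd v_*\dd\omega ,
\]
with $V=v-v_*$, $v'=v-(V\cdot\omega)\omega$ and $v_*'=v_*+(V\cdot\omega)\omega$.
We consider hard potentials with Grad's cutoff:
$B=|V|^\theta q_0(|V\cdot\omega|/|V|)$, where $0\le\theta\le1$,
$0\le q_0(s)\le Cs$ and $\int_0^1q_0>0$. Set
\[
\Gamma(f,g)=\frac{Q(\sm f,\sm g)+Q(\sm g,\sm f)}{2\sm},\qquad
Lf=-2\Gamma(\sm,f)=\nu f-Kf,
\]
where $\nu(v)=\int B\mu_\uu(v_*)\dd v_*\dd\omega$. Let $\PP$ be the orthogonal
projector of $L^2_v$ onto $\Null L=\operatorname{span}\{1,v,|v|^2\}\sm$, and
write $f^\perp=f-\PP f$. The collision invariants give $\PP\Gamma=0$. On the
boundary we put
\[
P_\g f=m\,z(f),\qquad m=\sqrt{2\pi}\,\frac{\mu}{\sm},\qquad
z(f)(x)=\int_{\{v\cdot n>0\}}f\sm\,v\cdot n\dd v ,
\]
so that $z(m)=1$. As in \cite{EGM}, the solution is sought in the form
\begin{equation}\label{exp}
\begin{gathered}
F=\mu_\uu+\sm\,\big(\e f_1+\e^2f_2+\e^{\frac32}R\big),\\
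f_1=u\cdot v_\uu\sm,\qquad f_2=L^{-1}\big[\Gamma(f_1,f_1)-v_\uu\cdot\nabla f_1\big],
\end{gathered}
\end{equation}
where $u$ solves \eqref{NS} with the viscosity $\mathfrak v$ given by
\eqref{visc} below. Let $h=f_1+\e f_2$. The first two lines of \eqref{prob} are
equivalent to
\begin{equation}\label{eqR}
v\cdot\nabla R+\e^{-1}LR=\Gamma(2h+\e^{\frac12}R,R)+\e^{\frac12}A,\qquad
R=P_\g R+\e^{\frac12}r\ \text{ on }\g_-,
\end{equation}
where, with $\phi_\e=\e^{-2}\mu_\uu^{-1/2}(\mu-\mu_\uu+\e\,\uu\cdot v_\uu\,\mu_\uu)$,
\begin{equation}\label{Ar}
A=\Gamma(2f_1+\e f_2,f_2)-\uu\cdot\nabla f_1-v\cdot\nabla f_2,\qquad
r=(P_\g-1)(f_2-\phi_\e).
\end{equation}

\medskip
\noindent{\bf Notation.} We write $\|\cdot\|_q$ for the $L^q$ norm in all the
variables of a function. The scalar products of $L^2_v$ and of
$L^2(\Om^c\times\R^3)$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. We set
\[
|f|_\nu=\|\nu^{\frac12}f\|_{L^2_v},\quad |g|_{1/\nu}=\|\nu^{-\frac12}g\|_{L^2_v},\quad
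\|f\|_{q;\nu}=\big\||f|_\nu\big\|_{L^q(\Om^c)},\quad
\|g\|_{q;1/\nu}=\big\||g|_{1/\nu}\big\|_{L^q(\Om^c)},
\]
and omit $q$ when $q=2$. The $L^2$ norms on $\g_\pm$ and $\g$ for the measure
$|v\cdot n|\dd S\dd v$ are $|\cdot|_{2,\pm}$ and $|\cdot|_{2,\g}$, and
$|\cdot|_\infty$ is the supremum on the boundary. With
$\langle v\rangle=(1+|v|^2)^{1/2}$, the norm of \cite{EGM} is
\begin{equation}\label{norm}
\lbr f\rbr_{\beta,\beta'}=\e^{-1}\|f^\perp\|_\nu+\e^{-\frac12}|(1-P_\g)f|_{2,+}
+\|\PP f\|_6+\e^{\frac12}\|\PP f\|_3
+\e^{\frac12}\big\|\langle v\rangle^{\beta'}e^{\beta|v|^2}f\big\|_\infty .
\end{equation}
Constants, including those in $\lesssim$, never depend on $\e$ or $\uu$.
Solutions are bounded functions which satisfy the equation in the sense of
distributions. They are absolutely continuous on almost every characteristic
line, and their traces are the limits along these lines.

\begin{theorem}[\cite{EGM}, Theorem 1.1]\label{main}
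Let $0\le\beta<\frac14$ and $\beta'\ge0$. There are $C,\delta>0$, depending only
on $\Om$, $B$, $\beta$ and $\beta'$, with the following property. If
$\uu\ne0$ is small enough and $0<\e\le|\uu|^4$, then
\begin{itemize}
\item problem \eqref{prob} has a positive solution of the form \eqref{exp}, with
$R$ solving \eqref{eqR};
\item $\lbr R\rbr_{\beta,\beta'}\le C|\uu|$;
\item $R$ is the only solution of \eqref{eqR} with $\lbr R\rbr_{0,0}\le\delta$.
In particular it is unique in the ball $\{\lbr f\rbr_{0,\beta'}\lesssim|\uu|\}$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{EGM}, too, $\uu$ is fixed first and $\e$ is then taken small; see
Theorem~1.5 and Section~6.2 there. The condition $\e\le|\uu|^4$ makes the
threshold explicit. The condition at infinity has the same meaning as in
\cite{EGM}: $\mu_\uu^{-1/2}(F-\mu_\uu)\in L^6$. It follows from the bound on $R$
by interpolating $R^\perp$ between $L^2$ and $L^\infty$.
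\end{remark}

\begin{remark}
The source $A$ in \eqref{Ar} is the exact residual of the expansion. Its
macroscopic part contains a pressure gradient, which the formula displayed in
\cite{EGM} leaves out. We absorb it in Section~\ref{secdata} by a correction
which is $O(|\uu|)$ in the norm \eqref{norm}.
\end{remark}

In Sections \ref{secen}--\ref{secL3} we fix $0\le\beta_0<\frac14$ and put
$w=\langle v_\uu\rangle^5e^{\beta_0|v_\uu|^2}$. We write $\lbr f\rbr$ for the
norm \eqref{norm} with the weight $w$ in its last term. Those sections concern
the linear problems
\begin{equation}\label{lin}
v\cdot\nabla f+\e^{-1}(\nu-tK)f=g\ \text{ in }\Om^c\times\R^3,\qquad
f=P_\g f+\e^{\frac12}r\ \text{ on }\g_- ,
\end{equation}
where $0\le t\le1$. The case of interest is $t=1$; the values $t<1$ serve to
construct the solution. We always assume that $|wr|_\infty<\infty$ and
\begin{equation}\label{flux}
\int_{\{v\cdot n<0\}}r\sm\,v\cdot n\dd v=0\quad\text{on }\pt\Om .
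\end{equation}
Let $t_b(x,v)\in[0,\infty]$ be the time at which $s\mapsto x-sv$ leaves $\Om^c$,
and define
\[
Tg(x,v)=\int_0^{t_b}e^{-\nu s/\e}g(x-sv,v)\dd s .
\]

\begin{theorem}\label{mainlin}
Let $\uu\neq0$ be small enough and $0<\e\le|\uu|^4$. Suppose that
\[
\M(g,r)=\|g\|_{1/\nu}+\e^{\frac12}\|g\|_{\frac32;1/\nu}+\e^{\frac12}\|wTg\|_\infty
+\e^{-1}\big(\|\PP g\|_{\frac98}+\|\PP g\|_{\frac65}\big)+|wr|_\infty
\]
is finite. Then \eqref{lin} with $t=1$ has exactly one solution with
$\lbr f\rbr<\infty$, and $\lbr f\rbr\lesssim\M(g,r)$.
\end{theorem}

The expansion, the norm \eqref{norm}, the energy inequality and the idea of
closing the non linear problem with $L^3$ and $L^6$ bounds are those of
\cite{EGM}. The proof differs from theirs in four places.

First, in Section \ref{secmacro} we show that $f=\bar f+O_{L^2}(\e)$, with $\bar f$
macroscopic and $\nabla\bar f$ bounded in $L^2$. This takes one identity and
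only $L^2$ elliptic theory. It is a variant of the test function method of
\cite{EGKM,EGKM2}, applied to Guo's macroscopic equations \cite{Guo04}. The test
functions are built from $(1-\e^2\Delta)^{-1}\PP f$. Resolvents of this kind are
familiar in hypocoercivity \cite{DMS}, and symmetric gradients are used for the
momentum in \cite{BCMT,CK}.

Second, the $L^\infty$ estimate, which \cite{EGM} quotes from \cite{EGKM2}, is
proved in Section \ref{secinf}. The change of variables along characteristics
goes back to Vidav \cite{Vid} and Guo \cite{Guo10}, and the fact that one
reflection is enough for small $\e$ comes from \cite{EGKM2}. We measure $f$ in
$L^6_v$, which turns the main step into Minkowski's inequality.

Third, and most important, is the $L^3$ estimate of Section \ref{secL3}. In
\cite{EGM}, and likewise in \cite{DNZ}, a cut-off fluid system is derived and
solved, its solution is split into five parts, and a cancellation is proved
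for the total fluxes through $\pt\Om$. We avoid all three steps by cutting at
the frequency $|k|=\e$. Above it, the bound on $\nabla\bar f$ costs exactly the
factor $\e^{-1/2}$ allowed by \eqref{norm}. Below it, the Oseen symbol is so
small in $L^{3/2}$ that the trivial bound on the fluxes is enough. The role of
that symbol was recognized in \cite{Masl,EGM}. We reach it by an energy
argument at fixed $k$, in the spirit of Kawashima \cite{Kaw}.

Fourth, positivity is obtained in \cite{EGM} by altering the collision
operator and the boundary condition, following Arkeryd and Nouri \cite{AN}. In
Section \ref{secpos} we show that every solution close to $\mu_\uu$ is positive.
Its negative part lives at large velocities, where the loss term beats the
gain term. This is a steady counterpart of the Gronwall argument for the
negative part in evolution problems (see e.g.\ \cite{TP}). It is also akin to
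the comparison at large velocities in \cite{GPV}.

No result of \cite{EGM}, \cite{EGKM2} or \cite{DNZ} is used. Besides textbook
analysis, we quote the classical properties \eqref{gap} and \eqref{kernel} of
$L$, $H^2$ regularity for the Neumann problem, and the results on viscous flows
recalled in Appendix \ref{app}.

\section{Energy estimate}\label{secen}

The following facts are classical for $\uu=0$; see \cite{Grad},
\cite[Ch.~7]{CIP} and \cite[Lemma 3]{Guo10}. They extend to $|\e\uu|\le1$ by a
translation in $v$. The operator $L$ is symmetric, it commutes with the
orthogonal transformations of $v_\uu$, and
\begin{equation}\label{gap}
\langle v\rangle^\theta\lesssim\nu\lesssim\langle v\rangle^\theta,\qquad
\langle Lf,f\rangle\gtrsim|f^\perp|_\nu^2 .
\end{equation}
Both $K$ and its gain part
$K_2f=\mu_\uu^{-1/2}[Q^+(\mu_\uu,\sm f)+Q^+(\sm f,\mu_\uu)]$ are integral
operators. Their kernels are dominated by a symmetric kernel $\mathbf k$ with
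\begin{equation}\label{kernel}
\int\mathbf k(v,v')^2\dd v'\lesssim1,\qquad
\int\mathbf k(v,v')\Big(1+\frac{w(v)}{w(v')}\Big)\dd v'\lesssim\langle v\rangle^{-1}.
\end{equation}
In particular $|Lf|_{1/\nu}\lesssim|f^\perp|_\nu$, and
$|Kf(v)|\lesssim\|f\|_{L^q_v}$ for $2\le q\le\infty$. Moreover, since
$\mu/\mu_\uu=\exp(-\e\uu\cdot v_\uu-\e^2|\uu|^2/2)$, Taylor's formula gives
\begin{equation}\label{m}
\big|m-\sqrt{2\pi\mu_\uu}\big|\lesssim\e|\uu|\,w^{-1},\qquad
|\phi_\e|\lesssim|\uu|^2w^{-1}.
\end{equation}

Let $\mathscr Y$ be the Banach space with norm $\|f\|_\nu+\|wf\|_\infty$. In this
section and the next, $f\in\mathscr Y$ solves \eqref{lin} with
$\|g\|_{1/\nu}<\infty$. Green's formula then holds, by integration along lines.
We write $z=z(f)$ and
\[
\D^2=\e^{-2}\|f^\perp\|_\nu^2+\e^{-2}(1-t)\|f\|_\nu^2+\e^{-1}|(1-P_\g)f|_{2,+}^2 .
\]
All the estimates are uniform in $t\in[0,1]$ unless we say otherwise.

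\begin{proposition}\label{energy}
$\D^2\lesssim\e^{-1}|(g,f)|+|r|_{2,-}^2+|\uu|\,\|z\|_2^2$.
\end{proposition}

\begin{proof}
Since $\nu-tK=(1-t)\nu+tL$, Green's formula reads
\[
\frac12\int_\g f^2\,v\cdot n\dd S\dd v
+\e^{-1}\big[(1-t)\|f\|_\nu^2+t(Lf,f)\big]=(g,f).
\]
By \eqref{gap} and $\|f^\perp\|_\nu\lesssim\|f\|_\nu$, the bracket is
$\gtrsim\|f^\perp\|_\nu^2+(1-t)\|f\|_\nu^2$. On $\g$ write $f=mz+\tilde f$, so that
$\tilde f=(1-P_\g)f$ on $\g_+$ and $\tilde f=\e^{1/2}r$ on $\g_-$. We have
$\int\tilde f\sm\,v\cdot n\dd v=0$, by $z(m)=1$ and \eqref{flux}, and
$\int\mu_\uu\,v\cdot n\dd v=\e\uu\cdot n$. Expanding the square and using
\eqref{m}, we find
\[
\int_\g f^2\,v\cdot n\dd S\dd v=|\tilde f|_{2,+}^2-\e|r|_{2,-}^2
+O(\e|\uu|)\big(\|z\|_2^2+|\tilde f|_{2,\g}^2\big).
\]
Divide by $\e$ and use the smallness of $\e|\uu|$.
\end{proof}

\section{$\dot H^1$ estimate of $\PP f$}\label{secmacro}

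We need two standard facts on $\Om^c$. Every $\varphi\in H^1(\Om^c)$ has an
extension to $\R^3$ with
\begin{equation}\label{ext}
\|\varphi\|_{L^6(\R^3)}\lesssim\|\nabla\varphi\|_{L^2(\R^3)}
\lesssim\|\nabla\varphi\|_{L^2(\Om^c)}.
\end{equation}
To get it, extend $\varphi$ minus its mean over the part of $\Om^c$ in a large
ball, use Poincar\'e's inequality there, and add the mean back. Next, if
$\varphi\in H^1(\Om^c)$, $\Delta\varphi\in L^2$ and $\pt_n\varphi=0$ weakly, then
\begin{equation}\label{neu}
\|\nabla^2\varphi\|_2\lesssim\|\Delta\varphi\|_2+\|\nabla\varphi\|_2 .
\end{equation}
This follows from $H^2$ regularity in bounded $C^2$ domains \cite[Ch.~2]{Gri} by
a cutoff, with \eqref{ext} controlling the local $L^2$ norm of $\varphi$.

\begin{proposition}\label{macro}
There is $\bar f\in H^1(\R^3;\Null L)$ such that the quantity
\[
\E=\D+\|\nabla\bar f\|_{L^2(\R^3\times\R^3)}+\e^{-1}\|f-\bar f\|_\nu+\|z\|_2
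\]
satisfies
\begin{equation}\label{E}
\E^2\lesssim\e^{-1}|(g,f)|+\|g\|_{1/\nu}^2+|r|_{2,-}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $X=\D+\|g\|_{1/\nu}+|r|_{2,-}+\e^{1/2}\|z\|_2$. By \eqref{lin} and \eqref{m},
\begin{equation}\label{X}
\|v\cdot\nabla f\|_{1/\nu}\lesssim X,\qquad
f=\sqrt{2\pi\mu_\uu}\,z+\sigma\ \text{ on }\g,\qquad
|\sigma|_{2,\g}\lesssim\e^{\frac12}X .
\end{equation}

\noindent\underline{Step 1}. The weak formulation. Write
$\PP f=(a+b\cdot v+c|v|^2)\sm$. The twelve functions $v_i\sm$, $v_iv_j\sm$
($i\le j$) and $v_i|v|^2\sm$ are linearly independent, and their Gram matrix
depends continuously on $\e\uu$. Let $\Phi=(\Phi^a,\Phi^b,\Phi^c)\in H^1(\Om^c)$,
where $\Phi^a,\Phi^c$ are vector fields and $\Phi^b$ is a symmetric matrix field.
Let $\Psi(x,\cdot)$ be the element of the span of the twelve functions with
\[
\langle\Psi,v_i\sm\rangle=\Phi^a_i,\qquad
\langle\Psi,v_iv_j\sm\rangle=\Phi^b_{ij},\qquad
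\langle\Psi,v_i|v|^2\sm\rangle=\Phi^c_i .
\]
Green's formula for $f$ and $\Psi$ gives
\begin{multline*}
\int_{\Om^c}\big(a\,\nabla\cdot\Phi^a+b\cdot(\nabla\cdot\Phi^b)+c\,\nabla\cdot\Phi^c\big)\dd x\\
=\sqrt{2\pi}\int_{\pt\Om}z\,\Phi^a\cdot n\dd S+\int_\g\sigma\Psi\,v\cdot n\dd S\dd v
-(v\cdot\nabla f,\Psi)-(f^\perp,v\cdot\nabla\Psi).
\end{multline*}
We use \eqref{X} and the trace inequality
$\e^{1/2}\|\Phi\|_{L^2(\pt\Om)}\lesssim\|\Phi\|_2+\e\|\nabla\Phi\|_2$. Whenever
$\Phi^a\cdot n=0$ on $\pt\Om$, we obtain
\begin{equation}\label{weak}
\Big|\int_{\Om^c}\big(a\,\nabla\cdot\Phi^a+b\cdot(\nabla\cdot\Phi^b)+c\,\nabla\cdot\Phi^c\big)\dd x\Big|
\lesssim X\big(\|\Phi\|_2+\e\|\nabla\Phi\|_2\big).
\end{equation}

\noindent\underline{Step 2}. Choice of $\Phi$. Solve $\bar a-\e^2\Delta\bar a=a$ in
$\Om^c$, with $\pt_n\bar a=0$, by the Lax-Milgram theorem. Take
$\Phi=(\nabla\bar a,0,0)$. By \eqref{weak} and \eqref{neu},
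\[
\|\nabla\bar a\|_2^2+\e^2\|\Delta\bar a\|_2^2=-\int_{\Om^c}a\,\Delta\bar a\dd x
\lesssim X\big(\|\nabla\bar a\|_2+\e\|\Delta\bar a\|_2\big).
\]
Since $a-\bar a=-\e^2\Delta\bar a$, this says that
$\|\nabla\bar a\|_2+\e^{-1}\|a-\bar a\|_2\lesssim X$. We treat $c$ in the same way.

For $b$, extend it by zero, solve $\bar b-\e^2\Delta\bar b=b$ in $\R^3$, and take
$\Phi=(0,\Phi^b,0)$ with $\Phi^b_{ij}=\pt_i\bar b_j+\pt_j\bar b_i$. With norms over
$\R^3$, we have $\|\nabla^2\bar b\|_2=\|\Delta\bar b\|_2$ and
\[
-\int_{\Om^c}b\cdot(\nabla\cdot\Phi^b)\dd x
=\|\nabla\bar b\|_2^2+\e^2\|\Delta\bar b\|_2^2
+\|\nabla\cdot\bar b\|_2^2+\e^2\|\nabla(\nabla\cdot\bar b)\|_2^2 .
\]
So \eqref{weak} gives the same bound for $\bar b$. Extend $\bar a$ and $\bar c$ as in
\eqref{ext}, and set $\bar f=(\bar a+\bar b\cdot v+\bar c|v|^2)\sm$. Then
\begin{equation}\label{fbar}
\|\bar f\|_6+\|\nabla\bar f\|_2+\e^{-1}\|f-\bar f\|_\nu\lesssim X .
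\end{equation}

\noindent\underline{Step 3}. Estimate of $z$. Let $\mathbf n\in C^1_c(\R^3)$ extend
$n$. Green's formula for $f^2\langle v\rangle^{-2}v\cdot\mathbf n$, together with
\eqref{X} and \eqref{fbar}, yields
\[
\int_\g f^2\,\frac{(v\cdot n)^2}{\langle v\rangle^2}\dd S\dd v
\lesssim\|f\mathbf 1_{\operatorname{supp}\mathbf n}\|_2^2+\|v\cdot\nabla f\|_{1/\nu}^2
\lesssim X^2 .
\]
Inserting the form \eqref{X} of the trace, we get $\|z\|_2\lesssim X$. Thus
$\E\lesssim X$. For small $\e$ the term $\e^{1/2}\|z\|_2$ of $X$ is absorbed, so
$\E\lesssim\D+\|g\|_{1/\nu}+|r|_{2,-}$. Now apply Proposition \ref{energy} and absorb
$|\uu|\,\|z\|_2^2$.
\end{proof}

\section{$L^\infty$ and $L^6$ estimates}\label{secinf}

For $\varphi$ defined on $\g_-$, let $S\varphi(x,v)=e^{-\nu t_b/\e}\varphi(x-t_bv,v)$,
with $S\varphi=0$ if $t_b=\infty$. The lines tangent to $\pt\Om$ form a null set.
So if $f$ solves \eqref{lin} and $f$, $Tg$ are bounded, then
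\begin{equation}\label{duh}
f=S\big(mz+\e^{\frac12}r\big)+Tg+J,\qquad J=t\e^{-1}TKf,\qquad z=z(f),
\end{equation}
almost everywhere in $\Om^c\times\R^3$ and on $\g_+$. From the definition of $T$,
with an integration by parts for the second bound,
\begin{equation}\label{T}
|Tg(x,v)|\le\e\nu^{-1}\|g(\cdot,v)\|_{L^\infty_x},\qquad
|T(v\cdot\nabla\varphi)(x,v)|\le2\|\varphi(\cdot,v)\|_{L^\infty_x}.
\end{equation}

Few particles travel from the wall to the wall without a collision. Indeed,
$\pt\Om$ is compact and $C^2$, so $|(x-y)\cdot n(x)|\lesssim|x-y|^2$ for
$x,y\in\pt\Om$. On $\g_+$ this gives $v\cdot n\lesssim t_b|v|^2$, and hence
$e^{-\nu t_b/\e}\,v\cdot n\lesssim\e|v|^2$. Therefore, for small $\e$ and every
$\zeta\in L^\infty(\pt\Om)$,
\begin{equation}\label{return}
\|z(S(m\zeta))\|_\infty\le C\e\|\zeta\|_\infty\le\tfrac12\|\zeta\|_\infty .
\end{equation}

Let $w_N=\min\{w,N\}$ for $1\le N<\infty$, and note that
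$w_N(v)/w_N(v')\le1+w(v)/w(v')$. Then \eqref{kernel} gives, uniformly in $N$,
\begin{equation}\label{wK}
\nu^{-1}w_N|Kf|\le\tfrac12\|w_Nf\|_{L^\infty_v}+C\|f\|_{L^\infty_v}.
\end{equation}
The first term covers large $|v|$, and the second covers the remaining bounded
set of velocities.

\begin{proposition}\label{inf}
Let $f$ solve \eqref{lin}, with $f$ and $Tg$ bounded. Then, uniformly in $N$,
\begin{align}
\|w_Nf\|_\infty&\lesssim\|f\|_\infty+\|w_NTg\|_\infty+|wr|_\infty,\label{inf1}\\
\|wf\|_\infty&\lesssim\e^{-\frac12}\|f\|_6+\|wTg\|_\infty+|wr|_\infty .\label{inf2}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{T} and \eqref{wK}, $w_N|J|\le\frac12\|w_Nf\|_\infty+C\|f\|_\infty$. Since
$wm$ is bounded and $|z|\lesssim\|f\|_\infty$, \eqref{duh} gives \eqref{inf1}.

Let $Y$ be the right side of \eqref{inf2}. Let $\psi(x)=\|f(x,\cdot)\|_{L^6_v}$,
extended by zero to $\Om$, and $\nu_0=\inf\nu$. Since $|Kf|\lesssim\psi$,
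\begin{equation}\label{J}
|J(x,v)|\lesssim\int_0^\infty e^{-\nu_0s}\psi(x-\e sv)\dd s .
\end{equation}
The function $v\mapsto\psi(x-\e sv)$ has $L^6$ norm $(\e s)^{-1/2}\|f\|_6$. By
Minkowski's inequality, $\|J(x,\cdot)\|_{L^6_v}\lesssim\e^{-1/2}\|f\|_6$, both in
$\Om^c$ and on $\pt\Om$.

We now use \eqref{duh} three times. Applying $z(\cdot)$ to it and using
\eqref{return}, we get $\|z\|_\infty\le\frac12\|z\|_\infty+CY$. Taking its $L^6_v$
norm, we then get $\|\psi\|_\infty\lesssim Y$. Taking its supremum and using
\eqref{J}, we get $\|f\|_\infty\lesssim Y$. Finally let $N\to\infty$ in \eqref{inf1}.
\end{proof}

For any numbers $f,f'$ and $0<\vartheta<1$ we have
\begin{equation}\label{pt}
|f|\le2|f'|+2|f-f'|^\vartheta|f|^{1-\vartheta},
\end{equation}
because one of $|f'|$ and $|f-f'|$ is at least $|f|/2$.

\begin{proposition}\label{six}
Let $f\in\mathscr Y$ solve \eqref{lin}, with $\|g\|_{1/\nu}+\|wTg\|_\infty<\infty$. Then
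\[
\|f\|_6+\e^{\frac12}\|wf\|_\infty\lesssim\E+\e^{\frac12}\|wTg\|_\infty+|wr|_\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{pt} with $f'=\bar f$ and $\vartheta=\frac13$,
\[
\|f\|_6\le2\|\bar f\|_6+2\|f-\bar f\|_2^{\frac13}\|f\|_\infty^{\frac23}
\lesssim\E+\E^{\frac13}\big(\e^{\frac12}\|f\|_\infty\big)^{\frac23}.
\]
Insert this in \eqref{inf2} and use Young's inequality.
\end{proof}

\section{Estimate of $\|\PP f\|_3$}\label{secL3}

\subsection{The equation at a fixed frequency}

\begin{lemma}\label{symbol}
Let $0<|k|\le1$. Let $\varphi(v)$ and $\mathfrak s(v)$ be complex valued, with
$|\varphi|_\nu+|\mathfrak s|_{1/\nu}<\infty$ and
$ik\cdot v\,\varphi+\e^{-1}L\varphi=\mathfrak s$. Then
\[
\big(|k|^2+|\uu\cdot k|\big)\,|\PP\varphi|_\nu\lesssim
\Sigma:=|k|\,|\mathfrak s|_{1/\nu}+\e^{-1}|\PP\mathfrak s|_\nu .
\]
\end{lemma}

\begin{proof}
Put $\alpha=|\PP\varphi|_\nu$ and $d=\e^{-1}|\varphi^\perp|_\nu$. Take the real part of
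the scalar product of the equation with $\varphi$. By \eqref{gap} and Young's
inequality,
\[
d^2\lesssim|\mathfrak s|_{1/\nu}^2+\e^{-1}|\PP\mathfrak s|_\nu\,\alpha .
\]
Next take the scalar product with $k\cdot v\,\PP\varphi$. Since $\Null L$ has finite
dimension, compactness gives $\|k\cdot v\,\PP\varphi\|_{L^2_v}\gtrsim|k|\alpha$,
uniformly in $k/|k|$ and $\e\uu$. Hence
\[
|k|\alpha\lesssim|\mathfrak s|_{1/\nu}+d .
\]
Together these bounds give
$(|k|d)^2\lesssim\Sigma^2+\Sigma|k|^2\alpha\lesssim\Sigma^2+\Sigma|k|d$. Therefore
$|k|d\lesssim\Sigma$ and $|k|^2\alpha\lesssim\Sigma$.

Finally we use the balance laws
$i\PP(k\cdot v\,\PP\varphi)=\PP\mathfrak s-i\PP(k\cdot v\,\varphi^\perp)$. On $\Null L$,
the symmetric operator $\PP\,k\cdot v_\uu$ is the symbol of the acoustic system,
with eigenvalues $0$ and $\pm\sqrt{5/3}\,|k|$. The eigenvalues of $\PP\,k\cdot v$
are these plus $\e\uu\cdot k$. For $\e|\uu|\le\frac12$ they all have modulus at
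least $\e|\uu\cdot k|$. Thus
$\e|\uu\cdot k|\,\alpha\lesssim|\PP\mathfrak s|_\nu+\e|k|d\lesssim\e\Sigma$.
\end{proof}

\subsection{Splitting at $|k|=\e$}

This is the only place where the relation between $\e$ and $\uu$ matters. We
denote by $\dot H^1$ the space of $L^6$ functions with gradient in $L^2$.

\begin{proposition}\label{three}
Let $0<\e\le|\uu|^4$, and let $f$ solve \eqref{lin} with $t=1$. Suppose that, for
some $\bar f\in\dot H^1(\R^3;\Null L)$ and $Z<\infty$,
\begin{equation}\label{Z}
\|\nabla\bar f\|_2+\e^{-1}\|f-\bar f\|_\nu+|f|_{2,\g}+\|f\|_6
+\e^{\frac12}\|wf\|_\infty+\M(g,r)\le Z .
\end{equation}
Then $\e^{1/2}\|\PP f\|_3\lesssim Z$.
\end{proposition}

\begin{proof}
Extend $f$ and $g$ by zero to $\Om$, and let $\hat f(k,v)=\int e^{-ik\cdot x}f\dd x$.
Since $\Om$ is bounded and $\|\bar f\|_6\lesssim Z$, the norm of $|f-\bar f|_\nu$ in
$L^2(\R^3)$ is $\lesssim Z$. So $|\hat f|_\nu\le(1+|k|^{-1})\rho(k)$ for some $\rho$
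with $\|\rho\|_2\lesssim Z$; in particular $\hat f$ is locally integrable. Let $f'$
be the inverse Fourier transform of $\mathbf 1_{\{|k|\le\e\}}\PP\hat f$. By
Plancherel's theorem,
\begin{equation}\label{high}
\|\PP f-f'\|_2\lesssim\e^{-1}Z .
\end{equation}

To estimate $f'$, we note that Green's formula gives, for almost every $k$,
\[
ik\cdot v\,\hat f+\e^{-1}L\hat f=\hat g-\mathfrak j,\qquad
\mathfrak j(k,v)=\int_{\pt\Om}e^{-ik\cdot x}f\,v\cdot n\dd S .
\]
Here $|\PP\mathfrak j|_\nu\lesssim|f|_{2,\g}\le Z$ and
$|\mathfrak j|_{1/\nu}\lesssim\|wf\|_\infty\le\e^{-1/2}Z$. Put
$\Lambda(k)=\mathbf 1_{\{|k|\le\e\}}(|k|^2+|\uu\cdot k|)^{-1}$. By Lemma \ref{symbol},
\[
|\widehat{f'}|_\nu\lesssim
\e^{-1}Z\Lambda+|k|\Lambda\,|\hat g|_{1/\nu}+\e^{-1}\Lambda\,|\PP\hat g|_\nu .
\]
If $q>1$ and $(2-j)q<4$, polar coordinates with axis $\uu$ give
\[
\big\||k|^j\Lambda\big\|_q^q
=4\pi\int_0^\e\!\!\int_0^1\frac{\kappa^{2+(j-1)q}}{(\kappa+|\uu|s)^q}\dd s\dd\kappa
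\lesssim\frac{\e^{4-(2-j)q}}{|\uu|}\le\e^{\frac{15}4-(2-j)q}.
\]
In particular $\|\Lambda\|_{3/2}\lesssim\e^{1/2}$, $\||k|\Lambda\|_3\lesssim1$ and
$\|\Lambda\|_{9/5}\lesssim1$. We apply H\"older's inequality, with
$\frac23=\frac13+\frac13=\frac59+\frac19$, and the Hausdorff-Young inequality,
which holds for functions with values in a Hilbert space. The result is
\begin{equation}\label{low}
\|f'\|_3\lesssim\|\widehat{f'}\|_{\frac32}\lesssim
\e^{-\frac12}Z+\|g\|_{\frac32;1/\nu}+\e^{-1}\|\PP g\|_{\frac98}\lesssim\e^{-\frac12}Z .
\end{equation}
By \eqref{pt} with $\vartheta=\frac12$, \eqref{high} and \eqref{low},
\[
\|\PP f\|_3\le2\|f'\|_3+2\|\PP f-f'\|_2^{\frac12}\|\PP f\|_6^{\frac12}
\lesssim\e^{-\frac12}Z .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{mainlin}}

\noindent\underline{Step 1}. Existence for $t<1$. In this step $\e$ is fixed, and
the data are measured by $\|g\|_{1/\nu}+\|wTg\|_\infty+|wr|_\infty$. For $t=0$,
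\eqref{return} allows us to solve
$\zeta=z\big(S(m\zeta+\e^{1/2}r)+Tg\big)$ in $L^\infty(\pt\Om)$. Then
$f=S(m\zeta+\e^{1/2}r)+Tg$ solves \eqref{lin}. It belongs to $\mathscr Y$, since
integration along lines gives $\|Tg\|_\nu\le\e\|g\|_{1/\nu}$ and
$\|S\varphi\|_\nu^2\le\e|\varphi|_{2,-}^2$.

For $t\le t_0<1$ we have $\e^{-1}\|f\|_\nu\le(1-t_0)^{-1/2}\E$. So \eqref{E} and
Proposition \ref{six} bound the $\mathscr Y$ norm of any solution in $\mathscr Y$ by
the data, uniformly in $t\le t_0$. The operator $K$ is bounded from $\mathscr Y$ to
the space of sources. By a Neumann series, solvability therefore passes from
$t$ to all nearby values, with a step that depends only on $t_0$ and $\e$. This
gives a solution $f_t\in\mathscr Y$ for every $t<1$.

\smallskip
\noindent\underline{Step 2}. The limit $t\to1$. We have
$(g,f_t)=(g,f_t-\bar f_t)+(\PP g,\bar f_t)$, whence
\[
\e^{-1}|(g,f_t)|\lesssim\big(\|g\|_{1/\nu}+\e^{-1}\|\PP g\|_{\frac65}\big)\E .
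\]
So \eqref{E} gives $\E\lesssim\M(g,r)$. With Proposition \ref{six}, this shows that
$f_t$ and $\bar f_t$ satisfy \eqref{Z} with $Z=C\M(g,r)$. Along a sequence
$t\to1$, $wf_t$ and its traces converge weakly-$*$ in $L^\infty$, and $\bar f_t$
converges weakly in $\dot H^1$. By Green's formula, the limit of the traces is
the trace of the limit $f$, so $f$ solves \eqref{lin} with $t=1$. The bound
\eqref{Z} and the bound on $\D$ pass to the limit by lower semicontinuity.
Proposition \ref{three} now gives $\lbr f\rbr\lesssim\M(g,r)$.

\smallskip
\noindent\underline{Step 3}. Uniqueness. Let $g=0$, $r=0$ and $\lbr f\rbr<\infty$. By
H\"older's inequality and $w\gtrsim\langle v\rangle^5$,
\[
\|\langle v\rangle f^\perp\|_{L^2_v}^3
\le\|f^\perp\|_{L^2_v}^2\,\|\langle v\rangle^3f^\perp\|_{L^2_v}
\lesssim|f^\perp|_\nu^2\,\|wf\|_\infty .
\]
Hence $\psi=\|\langle v\rangle f\|_{L^2_v}$ belongs to $L^3(\Om^c)$. For large
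$\rho$, let $\chi_\rho$ be a cutoff equal to $1$ for $|x|\le\rho$ and to $0$ for
$|x|\ge2\rho$, with $|\nabla\chi_\rho|\lesssim\rho^{-1}$. Then
$\chi_\rho f\in\mathscr Y$ solves \eqref{lin} with $t=1$, $r=0$ and source
$g_\rho=f\,v\cdot\nabla\chi_\rho$. As $\rho\to\infty$,
\[
|(g_\rho,\chi_\rho f)|+\|g_\rho\|_{1/\nu}^2
\lesssim\rho^{-1}\int_{\{\rho<|x|<2\rho\}}\psi^2\dd x
\lesssim\|\psi\|_{L^3(\{|x|>\rho\})}^2\to0 .
\]
By \eqref{E}, the quantity $\E$ associated with $\chi_\rho f$ tends to zero. It
controls the $L^2$ norm of $\chi_\rho f$ over any fixed bounded part of $\Om^c$.
Thus $f=0$. \qed

\section{The non linear problem}

\subsection{Estimates of the data}\label{secdata}

Let $\mathscr A_{ij}=(v_{\uu,i}v_{\uu,j}-\frac13|v_\uu|^2\delta_{ij})\sm$, and sum over
repeated indices. By rotation invariance there is a number $\mathfrak v>0$, the
viscosity, such that
\begin{equation}\label{visc}
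\mathfrak v^{-1}\langle\mathscr A_{ij},L^{-1}\mathscr A_{kl}\rangle
=\langle\mathscr A_{ij},\mathscr A_{kl}\rangle
=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}.
\end{equation}
The function $\varphi=L^{-1}\mathscr A_{ij}\in L^2_v$ is even in $v_\uu$. It is bounded,
because $\nu\varphi=K\varphi+\mathscr A_{ij}$. By \eqref{wK} with $N\to\infty$,
$w\varphi$ is then bounded for every $\beta_0<\frac14$.

Since $\nabla\cdot u=0$, we have $v_\uu\cdot\nabla f_1=\pt_iu_j\mathscr A_{ij}$. The terms
of order $s^2$ in $Q(M,M)=0$, for $M=\mu_\uu e^{s\,u\cdot v_\uu}$, give
$\Gamma(f_1,f_1)=\frac12u_iu_jL\mathscr A_{ij}$. Thus
\[
f_2=\tfrac12u_iu_j\mathscr A_{ij}-\pt_iu_j\,L^{-1}\mathscr A_{ij}.
\]
As in \cite{EGKM2}, we place the pressure in the temperature mode. Let
\[
\varpi=p+\tfrac13|u|^2,\qquad\tau=\tfrac12(|v_\uu|^2-3)\sm,\qquad
f_2^*=f_2+\varpi\tau,\qquad R^*=R-\e^{\frac12}\varpi\tau .
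\]
This leaves $F$ unchanged, and $L\tau=0$. So $R$ solves \eqref{eqR} if and only
if $R^*$ solves the same problem with $h^*,A^*,r^*$, which are obtained from
$h,A,r$ by writing $f_2^*$ for $f_2$.

\begin{lemma}\label{data}
The function $r^*$ satisfies \eqref{flux}, and
\[
\M(\e^{\frac12}A^*,r^*)+\lbr\e^{\frac12}\varpi\tau\rbr\lesssim|\uu|,\qquad
\|h^*\|_{3;\nu}+\|wh^*\|_\infty\lesssim|\uu|^{\frac23}.
\]
\end{lemma}

\begin{proof}
The function $f_2^*$ is even in $v_\uu$ and orthogonal to $\sm$, so
$\langle f_2^*,v\sm\rangle=0$. A direct computation gives
$\langle\phi_\e,v\sm\rangle=0$. For any $\varphi$,
\[
\int_{\{v\cdot n<0\}}(P_\g\varphi-\varphi)\sm\,|v\cdot n|\dd v
=n\cdot\langle\varphi,v\sm\rangle .
\]
This proves \eqref{flux}. Next, by parity, $\PP(v_\uu\cdot\nabla f_2^*)$ has only a
momentum component. By \eqref{visc},
\[
\langle f_2^*,v_{\uu,i}v_{\uu,j}\sm\rangle
=u_iu_j+p\,\delta_{ij}-\mathfrak v(\pt_iu_j+\pt_ju_i).
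\]
So \eqref{NS} says that $\PP(v_\uu\cdot\nabla f_2^*+\uu\cdot\nabla f_1)=0$. Therefore
$\PP A^*=-\e(\uu\cdot\nabla\varpi)\tau$.

Put $U_1=|\nabla u|+|p|+|u|^2$ and $U_2=|\nabla^2u|+|\nabla p|+|u||\nabla u|$. By
\eqref{NS}, $|\uu\cdot\nabla u|\lesssim U_2$. Using \eqref{Gam} below, we have at each
point $x$
\[
w|f_1|\lesssim|u|,\quad w|f_2^*|+|\varpi|\lesssim U_1,\quad
|A^*|_{1/\nu}\lesssim(|u|+U_1)U_1+U_2,\quad|\PP A^*|_\nu\lesssim\e U_2 .
\]
Proposition \ref{velocity} now gives the bounds on $h^*$, on $\varpi\tau$ and on the
integral norms of $A^*$. With \eqref{m}, it gives $|wr^*|_\infty\lesssim|\uu|$.
Finally, $\|wTA^*\|_\infty\lesssim|\uu|$. Here we use the second bound of \eqref{T}
for $v\cdot\nabla f_2^*$, and the first for the other terms. In this way
$\nabla^2u$ need not be bounded, so a $C^2$ boundary is enough.
\end{proof}

\begin{lemma}\label{bilin}
We have
\begin{gather}
|\Gamma(\varphi,f)|_{1/\nu}\lesssim|\varphi|_\nu|f|_\nu,\qquad
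w|\Gamma(\varphi,f)|\lesssim\nu\|w\varphi\|_\infty\|wf\|_\infty,\label{Gam}\\
\|f\|_{6;\nu}+\e^{\frac12}\|f\|_{3;\nu}\lesssim\lbr f\rbr,\label{mixed}\\
\M(\Gamma(\varphi,f),0)\lesssim\big(\|\varphi\|_{3;\nu}+\|w\varphi\|_\infty\big)\lbr f\rbr .\label{MG}
\end{gather}
\end{lemma}

\begin{proof}
With the usual abbreviations,
\[
\Gamma(\varphi,f)=\frac12\int B\sqrt{\mu_\uu(v_*)}\,
\big(\varphi'f_*'+f'\varphi_*'-\varphi f_*-f\varphi_*\big)\dd v_*\dd\omega .
\]
By the Cauchy-Schwarz inequality, $\nu^{-1}\Gamma^2$ is at most the integral of $B$
times the square of the parenthesis. Integrate in $v$, exchange primed and
unprimed velocities in the first two terms, and use
$\int B\dd\omega\lesssim\nu(v)\nu(v_*)$. This gives the first bound of \eqref{Gam}.
The second follows from $w(v)\le w(v')w(v_*')$.

For \eqref{mixed}, interpolate between $\|f^\perp\|_{2;\nu}\le\e\lbr f\rbr$ and
$\|f^\perp\|_{\infty;\nu}\lesssim\e^{-1/2}\lbr f\rbr$. Then \eqref{MG} follows from
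$\PP\Gamma=0$, \eqref{T}, and H\"older's inequality with
$\frac12=\frac13+\frac16$ and $\frac23=\frac13+\frac13$.
\end{proof}

\subsection{Iteration and uniqueness}

For $\lbr f\rbr<\infty$, let $\mathcal N(f)$ be the solution given by Theorem
\ref{mainlin} for the source $\Gamma(2h^*+\e^{1/2}f,f)+\e^{1/2}A^*$ and the boundary
datum $r^*$. The sources for $f$ and $f'$ differ by
$\Gamma(2h^*+\e^{1/2}(f+f'),f-f')$. By Lemmas \ref{data} and \ref{bilin},
\begin{equation}\label{contr}
\lbr\mathcal N(0)\rbr\le C|\uu|,\qquad
\lbr\mathcal N(f)-\mathcal N(f')\rbr\le
C\big(|\uu|^{\frac23}+\lbr f\rbr+\lbr f'\rbr\big)\lbr f-f'\rbr .
\end{equation}

For existence, choose $\beta_0\in(\beta,\frac14)$, so that
$\lbr\cdot\rbr_{\beta,\beta'}\lesssim\lbr\cdot\rbr$. For small $|\uu|$, the iterates
$R_0=0$, $R_{\ell+1}=\mathcal N(R_\ell)$ satisfy $\lbr R_\ell\rbr\le2C|\uu|$ and form a
Cauchy sequence. The functions $wR_\ell$ and their traces converge uniformly, so
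the limit $R^*$ solves the starred problem. Then $R=R^*+\e^{1/2}\varpi\tau$ solves
\eqref{eqR}, and $\lbr R\rbr_{\beta,\beta'}\lesssim|\uu|$ by Lemma \ref{data}.

For uniqueness, choose $\beta_0=0$. Then $w_N(v)\lesssim w_N(v')+w_N(v_*')$, and so
\[
w_N|\Gamma(\varphi,f)|\lesssim
\nu\big(\|w_N\varphi\|_\infty\|f\|_\infty+\|\varphi\|_\infty\|w_Nf\|_\infty\big).
\]
Let $R$ be any solution of \eqref{eqR} with $\lbr R\rbr_{0,0}\le\delta$. By
\eqref{inf1} and \eqref{T},
\[
\|w_NR^*\|_\infty\lesssim
\|R^*\|_\infty+\e\big(|\uu|^{\frac23}+\delta\big)\|w_NR^*\|_\infty+|\uu| .
\]
Absorbing the middle term and letting $N\to\infty$, we obtain
$\lbr R^*\rbr\lesssim\delta+|\uu|$. By the uniqueness in Theorem \ref{mainlin},
$R^*=\mathcal N(R^*)$. If $\delta$ and $|\uu|$ are small, \eqref{contr} allows at most
one such fixed point.

\subsection{Positivity}\label{secpos}

The solution just constructed satisfies $|F-\mu_\uu|\lesssim\e\sm$. The next
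statement therefore completes the proof of Theorem \ref{main}.

\begin{proposition}
There is $\eta>0$ with the following property. If $F$ satisfies the first two
lines of \eqref{prob} and $|F-\mu_\uu|\le\eta\sm$, then $F>0$ almost everywhere.
\end{proposition}

\begin{proof}
For small $\eta$ the outgoing mass flux is positive, so $F>0$ on $\g_-$. Also,
$Q^-(F,F)=\nu_FF$ with $\nu_F\ge\nu-C\eta\nu\ge\nu/2$. Let $F^\pm=\max\{\pm F,0\}$ and
$y=\|F^-/\sm\|_\infty\le\eta$. Since $F^+\le\mu_\uu+\eta\sm$ and $F^-\le y\sm$,
\eqref{kernel} gives
\[
-Q^+(F,F)\le Q^+(F^+,F^-)+Q^+(F^-,F^+)\le y\sm\,(K_21+C\eta\nu)
\le Cy\,\nu\sm\,\big(\langle v\rangle^{-1}+\eta\big).
\]
Integrate $\e\,v\cdot\nabla F+\nu_FF=Q^+(F,F)$ along the backward characteristic.
The contribution of its end point is positive if $t_b<\infty$, and zero
otherwise. Hence
\[
F^-\le2Cy\,\big(\langle v\rangle^{-1}+\eta\big)\sm .
\]
But $F^-$ vanishes unless $\sqrt{\mu_\uu(v)}<\eta$. For small $\eta$, this forces
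$2C(\langle v\rangle^{-1}+\eta)\le\frac12$. So $y\le y/2$, that is, $F\ge0$.

Strict positivity follows from the usual spreading argument. Suppose that
$F>0$ a.e.\ for $|v|<\rho$, as is the case for $\rho=1$. When $v_*=0$, we have
$|v_*'|=s|v|$ and $|v'|=\sqrt{1-s^2}\,|v|$, where $s$ is the argument of $q_0$.
Taking $v_*$ near $0$, we find $\lambda>1$, depending only on $q_0$, such that for
$0<|v|<\lambda\rho$ the set of $(v_*,\omega)$ with $B>0$ and $|v'|,|v_*'|<\rho$ has
positive measure. Thus $Q^+(F,F)>0$, and hence $F>0$, a.e.\ for $|v|<\lambda\rho$.
Now iterate.
\end{proof}

\appendix
\section{Bounds on the Navier-Stokes flow}\label{app}

Recall that $U_1=|\nabla u|+|p|+|u|^2$ and $U_2=|\nabla^2u|+|\nabla p|+|u||\nabla u|$.

\begin{proposition}\label{velocity}
For small $\uu\ne0$, the solution of \eqref{NS} satisfies
\[
\|u\|_3\lesssim|\uu|^{\frac23},\qquad
\|u\|_{L^6\cap L^\infty}+\|U_1\|_{L^2\cap L^\infty}+\|U_2\|_{L^{9/8}\cap L^2}\lesssim|\uu| .
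\]
\end{proposition}

\begin{proof}
\underline{Step 1}. We use the linear Oseen theory in $C^2$ exterior domains,
\cite[Theorem VII.7.1]{Gal}, with the exponent $\frac98$. It states the following.
Let $0<|\uu|\le1$, $\mathfrak f\in L^{9/8}(\Om^c)$, and let $u_0$ be a constant
vector. Then the problem
\[
\uu\cdot\nabla u-\mathfrak v\Delta u+\nabla p=\mathfrak f,\qquad\nabla\cdot u=0,\qquad
u=u_0\ \text{ on }\pt\Om
\]
has a solution with
\[
\mathscr N:=|\uu|^{\frac12}\|u\|_{\frac{18}7}+|\uu|^{\frac14}\|\nabla u\|_{\frac{36}{23}}
+\|\nabla^2u\|_{\frac98}+\|\nabla p\|_{\frac98}
\le C\big(\|\mathfrak f\|_{\frac98}+|u_0|\big).
\]
It is unique in this class, up to a constant in $p$. The constant $C$ does not
depend on $\uu$, because $\frac98<\frac32$.

With a suitable constant in $p$, Sobolev's inequality in $\Om^c$
\cite[Sect.~II.6]{Gal} gives
$\|u\|_{9/2}+\|\nabla u\|_{9/5}+\|p\|_{9/5}\lesssim\mathscr N$. Interpolation between
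$\frac{18}7$ and $\frac92$ gives $\|u\|_3\lesssim|\uu|^{-1/3}\mathscr N$. For two such
fields, therefore,
\[
\big\||u||\nabla u'|\big\|_{\frac98}\le\|u\|_3\|\nabla u'\|_{\frac95}
\lesssim|\uu|^{-\frac13}\mathscr N\mathscr N'.
\]
So the map defined by $\mathfrak f=-u\cdot\nabla u$ and $u_0=-\uu$ is a contraction of
the ball $\{\mathscr N\le2C|\uu|\}$ for small $|\uu|$. Its fixed point solves
\eqref{NS}, with $\|u\|_3\lesssim|\uu|^{2/3}$ and $\|U_2\|_{9/8}\lesssim|\uu|$.

\smallskip
\noindent\underline{Step 2}. Let $D_1\subset D_2$ be the intersections of $\Om^c$ with
concentric balls of radii $1$ and $2$. Interior and boundary regularity for the
Stokes system \cite[Sects.~IV.4, IV.5]{Gal} gives, for $1<q<\infty$ and uniformly
in the center,
\[
\|u\|_{W^{2,q}(D_1)}+\|p\|_{W^{1,q}(D_1)}\lesssim
\|(\uu+u)\cdot\nabla u\|_{L^q(D_2)}+\|u\|_{W^{1,q}(D_2)}+\|p\|_{L^q(D_2)}+|\uu| .
\]
Apply this with $q=\frac97$, $\frac95$ and $\frac92$ in turn, using Sobolev's
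embedding after each step. Each time the right side is $\lesssim|\uu|$, and we
arrive at $\|u\|_\infty+\|\nabla u\|_\infty+\|p\|_\infty\lesssim|\uu|$. With Step 1 and
$\||u|^2\|_2\le\|u\|_3\|u\|_6$, this gives the bounds on $u$ and $U_1$.

Now take $q=2$. If the larger ball does not meet $\overline\Om$, we apply the
interior estimate to $u$ minus its mean. The right side is then
$\lesssim\|\nabla u\|_{L^2(D_2)}+\|p\|_{L^2(D_2)}$. Summing the squares over a cover
of bounded overlap, in which only finitely many balls meet $\overline\Om$, we get
$\|U_2\|_2\lesssim|\uu|$.

Finally, $\nabla u\in L^2$. For small $|\uu|$, \eqref{NS} has only one solution with
this property \cite[Sect.~X.7]{Gal}, so $u$ is the flow of the Introduction.
\end{proof}

\end{document}
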